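\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}

\def\R{{\mathbb R}}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\ol{\overline}
\def\qed{\hfill $\Box$ \smallskip}

\begin{document}

\title{A short proof of the limit law\\ for the measure of a Voronoi cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Voronoi partition generated by $n$ independent points with a
common density on $\R^d$. Devroye, Gy\"orfi, Lugosi and Walk showed that, for
almost every $x$, the probability of the cell with nucleus $x$, multiplied by
$n$, has limiting moments and a limit law that depend only on $d$. We give a
short proof that handles all moments at once and puts no condition on the
density. The main step is to trap one event between two dilates of a fixed set.
No coupling, Poisson approximation or bound on the diameter of the cell is
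needed.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R^d$ with a density $f$, and draw
$X_1,\ldots,X_n$ independently from $\mu$. The \emph{Voronoi cell} of $X_1$ is
\[
S_1=\left\{u\in\R^d:\ \|u-X_1\|\le\|u-X_j\| \text{ for } j=2,\ldots,n\right\}.
\]
Conditioning on $X_1=x$ means putting $x$ in place of $X_1$ in this definition.
Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW} proved that under this
conditioning, for $\mu$-almost all $x$, the moments and the law of $n\mu(S_1)$
converge to limits in which neither $f$ nor $x$ appears. The purpose of this
note is to give a simpler proof of their result, in the same generality.

The $k$-th moment is determined by the probability that $k$ random balls
through $x$ have a union of small $\mu$-measure. We magnify space around $x$
so that ``small'' becomes ``at most one''. The event then involves only a
fixed bounded region, on which the magnified measure is within some small
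$\epsilon$ of Lebesgue measure. So it lies between the events that the union
has volume at most $1-\epsilon$ and at most $1+\epsilon$. These are dilates of
each other, and their measures can be computed exactly.

We write $B_{x,r}$ for the closed ball with center $x$ and radius $r$, and
$\nu^k$ for the $k$-fold product of a measure $\nu$. Lebesgue measure $\lambda$
is normalized so that
\[
\lambda(B_{x,r})=r^d,
\]
and densities are taken with respect to this $\lambda$. The normalization
multiplies $f$ by a constant and has no effect on the statements below.

\subsubsection*{Related work}

Writing the moments of the measure of a random set as integrals of coverage
probabilities goes back to Robbins \cite{Rob44}. Gilbert \cite{Gil62} computed
moments of Poisson--Voronoi cells in this way.

The closest work is \cite{DGLW}, from which we keep two ideas. One is the
reduction of the moments to the limit (\ref{key}) below. The other is the
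remark that a large ball through $x$ contains a smaller ball through $x$.
What we replace is the proof of (\ref{key}), which takes up most of the argument
there. In \cite{DGLW} the case $k=1$ is treated separately. For $k=2$ the
measure of the union is split into four factors, the nearer center is maximally
coupled with a uniform point given the farther one, and the failure of the
coupling is tracked through an upper and a lower bound. The case $k\ge3$ is
sketched. Here the inclusion (\ref{sandwich}) and the estimate (\ref{product})
do this work for every $k$.

Magnifying a density at a Lebesgue point is a standard device. Penrose
\cite[Section 3]{Pen07} uses it to couple the sample locally with a Poisson
process. Gibbs and Chen \cite[Section 2]{GiCh20} compare the law of the cell
with that of a Poisson--Voronoi cell, by way of the diameter bound of
\cite{DGLW}. Their proof also compares product measures one coordinate at a
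time, as we do in (\ref{product}). Such comparisons of laws need a further
integrability argument before they give moments.

For the larger cells that arise in nearest neighbor matching, Lin, Ding and Han
\cite{LDH23} find the limiting first moment. Chen and Han \cite{ChHa24} find
the second moment for continuous densities with compact support.

\section{Results}

Let $\ol{1}=(1,0,\ldots,0)\in\R^d$, and let $Y_1,Y_2,\ldots$ be independent
uniform points of $B_{0,1}$. As in \cite{DGLW}, for $k\ge1$ put
\[
W_k=\frac{\lambda\left(B_{\ol{1},1}\cup B_{Y_1,\|Y_1\|}\cup\cdots\cup
B_{Y_{k-1},\|Y_{k-1}\|}\right)}{\lambda(B_{0,1})}~,
\qquad
\alpha(d)=\EXP\left[\frac{2}{W_2^2}\right].
\]
Thus $W_1=1$, and $W_k\ge1$ for all $k$. The first theorem gives the limiting
moments. Its parts (i) and (ii) are Theorem 1 of \cite{DGLW}. The proof is in
Section \ref{sec:moments}.

\begin{theorem}
\label{thm:moments}
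Let $f$ be any density on $\R^d$. For $\mu$-almost all $x$ and every integer
$k\ge1$,
\[
\lim_{n\to\infty}n^k\,\EXP\left[\mu(S_1)^k\mid X_1=x\right]
=\EXP\left[\frac{k!}{W_k^k}\right].
\]
In particular, for $\mu$-almost all $x$,
\begin{itemize}
\item[(i)] $n\,\EXP\left[\mu(S_1)\mid X_1=x\right]\to1$;
\item[(ii)] $n^2\,\EXP\left[\mu(S_1)^2\mid X_1=x\right]\to\alpha(d)$.
\end{itemize}
\end{theorem}

The limit law, which is Theorem 2 of \cite{DGLW}, is deduced in Section
\ref{sec:law}.

\begin{theorem}
\label{thm:law}
There is a nonnegative random variable $Z$, unique in law, with
$\EXP[Z^k]=\EXP[k!/W_k^k]$ for all $k\ge1$. For any density $f$ and
$\mu$-almost all $x$, the conditional law of $n\mu(S_1)$ given $X_1=x$
converges weakly to the law of $Z$.
\end{theorem}

The bounds on $\alpha(d)$ and on the diameter of $S_1$ in \cite{DGLW} are
separate results, which we neither use nor reprove.

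\section{Proofs}

The only fact about densities that we need is Lebesgue's differentiation
theorem \cite[Theorem 7.7]{Rud87}: for $\lambda$-almost all $x$,
\begin{equation}
\label{leb}
\lim_{r\downarrow0}\frac{1}{r^d}\int_{B_{x,r}}|f-f(x)|\,d\lambda=0~.
\end{equation}
Hence $\mu$-almost every $x$ satisfies both (\ref{leb}) and $0<f(x)<\infty$.
Fix such a point. After a translation, $x=0$, and from now on we set $X_1=0$.

\subsection{Proof of Theorem \ref{thm:moments}}
\label{sec:moments}

Fix $k\ge1$ and write $c=\EXP[W_k^{-k}]$. For $y=(y_1,\ldots,y_k)\in(\R^d)^k$
and $z>0$, let
\[
F(y)=\bigcup_{i=1}^k B_{y_i,\|y_i\|}~,
\qquad
G(z)=\mu^k\left\{y:\mu(F(y))\le z\right\}.
\]
We first show that the theorem follows from
\begin{equation}
\label{key}
g(z):=\frac{G(z)}{z^k}\to c \qquad\text{as } z\downarrow0~.
\end{equation}
We then prove an exact version of (\ref{key}) for $\lambda$, and transfer it
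to $\mu$.

\subsubsection*{Reduction to (\ref{key}).}

The points $y_1,\ldots,y_k$ all belong to $S_1$ exactly when $X_2,\ldots,X_n$
avoid the interiors of the balls $B_{y_i,\|y_i\|}$. Spheres are $\mu$-null, so
two applications of Fubini's theorem give, for $n\ge2$,
\[
\EXP\left[\mu(S_1)^k\right]
=\int\big(1-\mu(F(y))\big)^{n-1}\mu^k(dy)
=\int_0^1(n-1)(1-z)^{n-2}\,G(z)\,dz~.
\]
Substituting $z=s/n$,
\[
n^k\,\EXP\left[\mu(S_1)^k\right]
=\frac{n-1}{n}\int_0^n\left(1-\frac sn\right)^{n-2}s^k\,g(s/n)\,ds~.
\]
If (\ref{key}) holds, then $g$ is bounded, because $G\le1$. Also
$(1-s/n)^{n-2}\le e^{-s/2}$ for $n\ge4$ and $0\le s\le n$. By dominated
convergence the right-hand side tends to
$c\int_0^\infty e^{-s}s^k\,ds=k!\,c$, as required.

\subsubsection*{The case of Lebesgue measure.}

For $t>0$ let $A_t=\{y:\lambda(F(y))\le t\}$. We claim that
\begin{equation}
\label{exact}
\lambda^k(A_t)=c\,t^k~.
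\end{equation}
By symmetry we may restrict to those $y$ in which $y_1$ has the largest norm,
and multiply by $k$. Fix $y_1\ne0$ and put $s=\|y_1\|^d$. The other $k-1$
points range over $B_{0,\|y_1\|}$, which has volume $s$. An orthogonal map
followed by a dilation sends this ball to $B_{0,1}$ and $y_1$ to $\ol{1}$, and
divides volumes by $s$. So the section at $y_1$ has measure
$s^{k-1}\PROB\{sW_k\le t\}$. Since $y_1\mapsto\|y_1\|^d$ carries $\lambda$ to
the measure $ds$ on $(0,\infty)$,
\[
\lambda^k(A_t)=\int_0^\infty ks^{k-1}\,\PROB\{s\le t/W_k\}\,ds
=\EXP\left[(t/W_k)^k\right]=c\,t^k~.
\]

\subsubsection*{Proof of (\ref{key}).}

Given $z>0$, define $r$ by $z=f(0)r^d$, and let $\nu(E)=\mu(rE)/z$ for Borel
sets $E\subset\R^d$. Since $F(ry)=rF(y)$,
\[
g(z)=\nu^k(D)~,\qquad\text{where } D=\{y:\nu(F(y))\le1\}~.
\]
The measure $\nu$ has density $u\mapsto f(ru)/f(0)$. Therefore
\begin{equation}
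\label{close}
|\nu(E)-\lambda(E)|\le\epsilon:=\int_{B_{0,4}}
\left|\frac{f(ru)}{f(0)}-1\right|\lambda(du)
\qquad\text{for all Borel } E\subset B_{0,4}~,
\end{equation}
and $\epsilon\to0$ as $z\downarrow0$, by (\ref{leb}). Take $z$ so small that
$\epsilon<1$.

If $\|y_i\|>2$ for some $i$, then $F(y)$ contains the ball of radius $2$
centered at $2y_i/\|y_i\|$. That ball lies in $B_{0,4}$, so its
$\lambda$-measure and its $\nu$-measure are both at least $2^d-\epsilon>1$.
Thus $D$ and $A_{1-\epsilon}$ are subsets of $(B_{0,2})^k$. For
$y\in(B_{0,2})^k$ we have $F(y)\subset B_{0,4}$, and (\ref{close}) applied to
$E=F(y)$ yields
\begin{equation}
\label{sandwich}
A_{1-\epsilon}\subset D\subset A_{1+\epsilon}~.
\end{equation}
By (\ref{exact}), $\lambda^k(D)$ lies between $c(1-\epsilon)^k$ and
$c(1+\epsilon)^k$, so it tends to $c$.

Finally, pass from $\nu^k(D)$ to $\lambda^k(D)$ by changing one factor at a
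time. At each step, (\ref{close}) applies to the sections of $D$ in the
coordinate being changed. Each other coordinate ranges over $B_{0,2}$, which
has mass at most $2^d+1$ under either measure. Hence
\begin{equation}
\label{product}
\left|\nu^k(D)-\lambda^k(D)\right|\le k(2^d+1)^{k-1}\epsilon\to0~,
\end{equation}
and $g(z)=\nu^k(D)\to c$. This proves (\ref{key}) and the theorem.
\qed

\subsection{Proof of Theorem \ref{thm:law}}
\label{sec:law}

We use the method of moments in the following form
\cite[Section 3.3.5]{Dur19}. Suppose that $\EXP[\xi_n^k]\to m_k\in\R$ for every
$k\ge1$, and that $\limsup_k m_{2k}^{1/(2k)}/(2k)<\infty$. Then exactly one
law has the moments $m_k$, and $\xi_n$ converges in distribution to it.

Take $\xi_n=n\mu(S_1)$. By Theorem \ref{thm:moments} the moments converge to
$m_k=\EXP[k!/W_k^k]$. Since $W_k\ge1$, we have $m_k\le k!\le k^k$, so the growth
condition holds. The limit is nonnegative because every $\xi_n$ is.
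\qed

\begin{thebibliography}{9}

\bibitem{ChHa24}
S.~Chen and F.~Han.
Limit theorems of matching estimators with a fixed number of matches.
arXiv:2411.05758.

\bibitem{DGLW}
L.~Devroye, L.~Gy\"orfi, G.~Lugosi and H.~Walk.
On the measure of Voronoi cells.
\emph{Journal of Applied Probability}, 54:394--408, 2017.
Theorem numbers and the description of the proof refer to arXiv:1512.04267.

\bibitem{Dur19}
R.~Durrett.
\emph{Probability: Theory and Examples}, 5th edition.
Cambridge University Press, 2019.

\bibitem{GiCh20}
I.~Gibbs and L.~Chen.
Asymptotic properties of random Voronoi cells with arbitrary underlying density.
\emph{Advances in Applied Probability}, 52:655--680, 2020. arXiv:1811.11670.

\bibitem{Gil62}
E.~N.~Gilbert.
Random subdivisions of space into crystals.
\emph{Annals of Mathematical Statistics}, 33:958--972, 1962.

\bibitem{LDH23}
Z.~Lin, P.~Ding and F.~Han.
Estimation based on nearest neighbor matching: from density ratio to average
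treatment effect.
\emph{Econometrica}, 91:2187--2217, 2023. arXiv:2112.13506.

\bibitem{Pen07}
M.~D.~Penrose.
Laws of large numbers in stochastic geometry with statistical applications.
\emph{Bernoulli}, 13:1124--1150, 2007.

\bibitem{Rob44}
H.~E.~Robbins.
On the measure of a random set.
\emph{Annals of Mathematical Statistics}, 15:70--74, 1944.

\bibitem{Rud87}
W.~Rudin.
\emph{Real and Complex Analysis}, 3rd edition.
McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
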